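\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{as}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\Large Measuring Economic Preferences When Noise Is Unknown:\\
What Repeated Choices and Valuations Reveal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When choices and valuations disagree, the cause may be unstable preferences or noise. We determine how far an experiment can separate the two if each error is only assumed to be symmetric given the subject's preferences and earlier responses. With $n_c$ binary choices at random offers and $n_v$ valuations per subject, the data identify all mixed moments of choice-based and valuation-based preferences of orders below $2^{n_c}$ and $2^{n_v}$, and in general nothing else. Under mean-zero noise, by contrast, $n$ tasks identify only $n$ moments. The joint distribution of preferences is therefore determined up to an error of exact order $2^{-n_c}+2^{-n_v}$, as is the share of true preference reversals when preferences have bounded densities. Two tasks of each kind are necessary and sufficient to decide whether all subjects are stable. We give unbiased estimators of the identified moments and the minimax rate for the whole distribution. With $N$ subjects, about $\log_2\log N$ tasks of each kind attain the rate available when noise is known to be normal.
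\end{abstract}

\section{Introduction}

Lichtenstein and Slovic (1971) and Grether and Plott (1979) found that people who choose the safer of two lotteries often put a higher price on the riskier one. Economists have debated ever since whether choices and valuations measure the same preferences. The difficulty is that neither reveals a preference directly. Responses are noisy, the noise may differ across procedures, and people differ both in what they want and in how reliably they express it.

O'Donoghue, Sprenger, Sung, and Wincelberg (2026, henceforth OSSW) show how much this matters. With symmetric noise and heterogeneous subjects, stable preferences can account for most published comparisons of choice and valuation proportions. When OSSW instead take preferences and noise to be independent and normal, linked data reject stability in about four of every five cases. The weak assumptions thus say little, while a rejection under the strong ones may only be a rejection of normality or independence. Neither approach tells us how many people really rank two options differently under the two procedures.

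This paper asks what can be learned about that question under symmetry alone, if each subject performs each kind of task a few times. A subject has an indifference value $\theta_c$ that governs her choices and an indifference value $\theta_v$ that governs her valuations. Her noise may have any size and any symmetric shape, and both may depend on her preferences, on the task, and on her earlier responses. We obtain three sets of results.

The first is our main theorem. Given $n_c$ choices and $n_v$ valuations per subject, the data identify
\[
\E[\theta_c^{\,j}\theta_v^{\,k}]\qquad\text{for all } j<2^{n_c},\ k<2^{n_v}.
\]
Every additional task doubles the number of known moments. Five tasks of each kind identify 1,023 nonconstant moments, against 35 when noise is only known to have mean zero. The list is also complete. Any two densities that are bounded above and away from zero and share these moments can generate exactly the same data, even when each subject's errors are independent, log-concave, and nearly logistic.

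The second set of results concerns instability. The joint distribution of $(\theta_c,\theta_v)$ is identified up to a Wasserstein distance that, in the worst case, lies between $\delta$ and $\pi\delta$, where $\delta=2^{-n_c}+2^{-n_v}$. The share of true preference reversals is identified to the same order. Whether every subject is stable can be decided exactly when each procedure is used at least twice.

The third set concerns finite samples. Each identified moment has an explicit unbiased estimator, even though choices are binary. For the whole distribution, the minimax error with $N$ subjects has order $\delta+\log\log N/\log N$. The second term would be present even if the noise were known and normal.

The main theorem uses nothing specific to lotteries. With one procedure, it says that $n$ symmetric measurements of a bounded latent variable identify exactly $2^n-1$ of its moments, however the errors depend on that variable. To our knowledge this is new in the measurement-error literature as well.

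Section \ref{sec:prior} discusses earlier work. Section \ref{sec:theory} develops the model and the identification results, Section \ref{sec:stat} turns to estimation, and Section \ref{sec:disc} concludes. Proofs are in Appendix \ref{ap:proofs}.

\section{Prior Work on Noisy Measurement}\label{sec:prior}

\subsection{Choices and Valuations}

Our model is that of OSSW with repeated tasks. They derive attainable sets for pairs of response proportions, and under joint normality they test whether \emph{mean} preferences agree across procedures. McGranaghan et al.\ (2024) raise related concerns about noise in tests of the common ratio effect. Echenique and Tserenjigmid (2026) show that valuation tests are sensitive to the scale on which noise enters, a point we return to in Section \ref{sec:symmetry}.

Repetition has been used before. Loomes and Pogrebna (2017) repeat tasks to study reversals under probabilistic choice. Gillen, Snowberg, and Yariv (2019) use duplicate elicitations to correct correlations for measurement error. That two measurements reveal second moments is the classical test--retest argument, and we claim no novelty for it.

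\subsection{Repeated Measurements}

If errors are independent of the latent variable and of each other, two measurements identify its distribution under regularity conditions (Kotlarski, 1967). Delaigle and Meister (2008) allow error distributions to vary across units but keep the errors independent of the latent variable. Hu and Schennach (2008) allow dependence, but require injectivity conditions and that the latent variable account for all dependence among measurements. An unobserved personal noise level generally violates the latter requirement.

The closest results leave each unit's noise distribution unrestricted apart from its mean. In that setting $n$ measurements identify $n$ moments, and the worst-case Wasserstein ambiguity has order $1/n$. Tian, Kong, and Valiant (2017) and Vinayak et al.\ (2019) treat binary responses, and Liu (2026) gives minimax rates for general responses with bounded variance. We show that symmetry changes $1/n$ to $2^{-n}$.

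We borrow several tools. Weighting a binary response by the density of the offer follows Lewbel (1997) and Lewbel, McFadden, and Linton (2011). Passing from moments to Wasserstein distance follows Kong and Valiant (2017), and our lower bound for normal noise follows Wu and Yang (2020). Our constructions of indistinguishable populations adapt the switching components of tomography (Gardner, 2006).

\section{Theoretical Analysis of Repeated Choices and Valuations}\label{sec:theory}

\subsection{Individual Behavior}

Fix a lottery and normalize its lowest and highest prizes to $0$ and $1$. A subject's preferences are a pair $\theta=(\theta_c,\theta_v)\in[0,1]^2$ of certainty equivalents.\footnote{OSSW write $(y^*_{ci},y^*_{vi})$. Any other bounded indifference value can be treated in the same way.} She is \emph{stable} if $\theta_c=\theta_v$. We do not assume that she is.

She performs $n_c\ge1$ choice tasks and $n_v\ge1$ valuation tasks in some fixed order $t=1,\dots,T$, where $T=n_c+n_v$.
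\begin{itemize}
\item \textbf{Valuation task}: She reports $y_t=\theta_v+\varepsilon_t$.
\item \textbf{Choice task}: She is offered a sure amount $z_t$ and takes it if $y_t\le z_t$, where $y_t=\theta_c+\varepsilon_t$. We observe the offer and the decision, but not $y_t$.
\end{itemize}
Let $D_t$ be the observed record of the first $t$ tasks. Let $\cF_t$ be the $\sigma$-field generated by $\theta$ and by all $y_s$ and $z_s$ with $s\le t$.

\begin{as}[symmetric noise]\label{as:sym}
Conditional on $\cF_{t-1}$, the errors $\varepsilon_t$ and $-\varepsilon_t$ have the same distribution.
\end{as}

\begin{as}[random offers]\label{as:offers}
Each offer $z_t$ is drawn from a known density $q>0$ on $\mathbb R$, independently of $(\cF_{t-1},y_t)$.\footnote{If $y_t$ is known to lie in an interval, our identification results only need $q>0$ on that interval.}
\end{as}

Assumption \ref{as:sym} holds if each subject draws her errors independently from her own symmetric distributions for choices and for valuations. This is the weakest model from which OSSW derive restrictions, applied to each task. The assumption also allows noise to shrink with practice, to grow with fatigue, or to depend on the size and sign of past errors. Errors need not have densities or moments.

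The following lemma describes what one task contributes.

\begin{lemma}\label{lm:half}
Let $f$ be a polynomial of degree less than $2m$. There are bounded continuous functions $a_{\omega,j}$, for $\omega>0$ and $0\le j<m$, with the following property. If $x\in[0,1]$ is measurable with respect to a $\sigma$-field $\mathcal G$, and $\varepsilon$ is symmetric given $\mathcal G$, then
\[
\E\Big[\sum_{j<m}x^j\,a_{\omega,j}(x+\varepsilon)\,\Big|\,\mathcal G\Big]\longrightarrow f(x)\quad\text{in }L^1\text{ as }\omega\to0 .
\]
\end{lemma}

The intuition is that symmetric noise shrinks a sine wave and a cosine wave by the same factor without shifting either, and that this factor is close to one at low frequencies. One response therefore reveals two functions of $x$, namely $\cos\omega x$ and $\sin\omega x$. Multiplying them by polynomials of degree less than $m$ gives a space of dimension $2m$, which tends to the polynomials of degree less than $2m$ as $\omega\to0$. So one response can be spent to halve the degree of the polynomial that remains to be learned.

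\subsection{Aggregate Behavior}

A \emph{population} is a joint distribution of preferences, errors, and offers that satisfies Assumptions \ref{as:sym} and \ref{as:offers}. We write $H$ for its distribution of $\theta$.

\begin{definition}
Two populations are \emph{observationally equivalent} if they generate the same distribution of $D_T$. A quantity is \emph{identified} if it is the same in any two observationally equivalent populations.
\end{definition}

Let
\[
\cP=\operatorname{span}\{\theta_c^{\,j}\theta_v^{\,k}: 0\le j<2^{n_c},\ 0\le k<2^{n_v}\}.
\]

\begin{theorem}\label{thm:main}
Under symmetric noise and random offers:
\begin{enumerate}
\item $\int f\,dH$ is identified for every $f\in\cP$.
\item Suppose $H$ and $H'$ have densities on $[0,1]^2$ that are bounded above and away from zero, and $\int f\,dH=\int f\,dH'$ for every $f\in\cP$. Then $H$ and $H'$ are the preference distributions of two observationally equivalent populations.
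\item For any $\eta>0$, the populations in part (2) can be chosen so that each subject draws her errors independently from her own choice-noise density and her own valuation-noise density. All these densities are symmetric, strictly log-concave, and within a factor $1\pm\eta$ of one common logistic density.
\end{enumerate}
\end{theorem}

Part (1) applies Lemma \ref{lm:half} once per task. The first case that goes beyond mean-zero noise is the third moment. If $y_1$ and $y_2$ are two valuations with finite third moments, then
\[
\E\big[\tfrac12(3y_1^2y_2-y_1^3)\big]=\E[\theta_v^3].
\]
The unknown term $\E[\theta_v\varepsilon_1^2]$ cancels, and symmetry removes $\E[\varepsilon_1^3]$. Three valuations reach the seventh moment, and four reach the fifteenth.

Parts (2) and (3) show that no other method can do better in general. The two populations we construct have the same distribution of $(y_1,\dots,y_T)$, so choosing offers adaptively would not separate them. Nor would assuming that a subject's errors are identically distributed within a procedure, or unimodal, or only slightly dependent on her preferences.\footnote{The common logistic density in part (3) may have a large scale. At any prescribed scale, the same proof applies to $H$ and $H+\tau(H'-H)$ for small $\tau>0$. Example 1 below uses bounded noise.}

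\subsection{Testing for Stability}

Call a population stable if $\theta_c=\theta_v$ almost surely.

\begin{proposition}\label{prop:stable}
If $n_c\ge2$ and $n_v\ge2$, then $\E[(\theta_c-\theta_v)^2]$ is identified, so no unstable population is observationally equivalent to a stable one. If $n_c=1$ or $n_v=1$, there is a stable population that is observationally equivalent to one in which no subject is stable.
\end{proposition}

With a single choice, a subject's persistent deviation from her valuations can look exactly like choice noise. A second choice shows whether the deviation recurs. Two tasks of each kind also identify the correlation between $\theta_c$ and $\theta_v$, for which the structural estimates of OSSW give a lower bound.

\subsection{Measuring Instability}

We next ask how much remains unknown about $H$. Let $W(H,H')$ be the Wasserstein distance, that is, the smallest value of $\E[\,|\theta_c-\theta_c'|+|\theta_v-\theta_v'|\,]$ over couplings of $H$ and $H'$. For a sure amount $z\in(0,1)$, let
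\[
R_z(H)=H(\theta_c\le z<\theta_v).
\]
This is the share of \emph{true reversals}: subjects who, without noise, would choose $z$ over the lottery and yet value the lottery above $z$. Recall that $\delta=2^{-n_c}+2^{-n_v}$.

\begin{proposition}\label{prop:bounds}
Let $H$ and $H'$ range over the preference distributions of pairs of observationally equivalent populations.
\begin{enumerate}
\item For every continuous $f$, $\ \sup\big|\int f\,dH-\int f\,dH'\big|=2\min_{P\in\cP}\|f-P\|_\infty$.
\item $\delta\le\sup W(H,H')\le\pi\delta$.
\item If both marginals of $H$ have densities bounded by $B$, then $|R_z(H)-R_z(H')|\le3\pi B\delta$. For each $z$ there is a pair with densities bounded by $3/2$ and $|R_z(H)-R_z(H')|\ge\frac13\min(z,1-z)^2\,\delta$.
\end{enumerate}
\end{proposition}

By part (1), the mean of a continuous function is identified if and only if the function belongs to $\cP$. By parts (2) and (3), each additional pair of tasks halves the ambiguity, up to fixed constants. The upper bound in part (3) restricts only the true distribution $H$, and it covers stable populations. The lower bound in part (2) comes from the following example.

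\bigskip
\noindent\textbf{Example 1}: Let $n=n_c$, and number the choice tasks $1,\dots,n$. Attach a bit $b_s\in\{0,1\}$ to each $s\in\{-1,1\}^n$. In one population $(b_s)$ is uniform over arrays with an even sum, and in the other over arrays with an odd sum. Set
\[
\theta_c=2^{-n}\sum_s b_s,\qquad \varepsilon_t=-2^{-n}\sum_s b_ss_t,\qquad\text{so that}\qquad y_t=2^{-n}\sum_s b_s(1-s_t).
\]
Reversing coordinate $t$ of the index $s$ permutes the bits. This preserves their distribution, $\theta_c$, and the other errors, and it reverses $\varepsilon_t$. Hence Assumption \ref{as:sym} holds. No response involves the bit with $s=(1,\dots,1)$, and the remaining bits are independent and fair in both populations. The responses therefore have the same distribution, although the two supports of $\theta_c$ are $2^{-n}$ apart. An independent copy of the construction for valuations gives $W(H,H')\ge\delta$. All responses lie in $[0,1]$, and $|\varepsilon_t|\le\frac12$.

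\subsection{The Role of Symmetry}\label{sec:symmetry}

Two natural weakenings of symmetry lead to very different conclusions. The first example is known (Tian, Kong, and Valiant, 2017).

\bigskip
\noindent\textbf{Example 2} (mean zero): Let the $n$ choice responses $y_t$ be independent Bernoulli draws with mean $\theta_c$. The data then depend only on the first $n$ moments of $\theta_c$. If $(n+1)\theta_c$ is binomial with parameters $(n+1,\frac12)$, conditioning it to be even or odd gives two distributions that share those moments and are at least $1/(n+1)$ apart.

\bigskip
\noindent\textbf{Example 3} (median zero): Let every valuation equal $\theta_v=0$. Let a subject's $n$ choice responses be independent Bernoulli draws with her own mean $p$, and let $\theta_c=\one\{p>\frac12\}$ be their median. Take $p_0>\frac12>p_1>\dots>p_{n+1}$ in $(0,1)$ and $w_j=1/\prod_{l\ne j}(p_j-p_l)$. Since $\sum_jw_jp_j^r=0$ for $r\le n$, the normalized positive and negative parts of $w$ are two distributions of $p$ that generate the same data. The negative part omits $p_0$, so that population is stable. As $p_0$ and $p_1$ approach $\frac12$, the positive part concentrates on $p_0$, so almost everyone in the other population is unstable.

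\bigskip
Table \ref{tab:summary} collects these conclusions. Our results apply if noise is symmetric on any known scale, such as logarithms, since responses can be transformed first. If each subject's noise is symmetric only on her own unknown scale, we are essentially left with a median restriction. Example 3 shows that repetition then cannot establish stability.

\begin{table}[h]
\centering
\caption{What $n$ Tasks of Each Kind Reveal}\label{tab:summary}
\small
\begin{tabular}{llll}
\toprule
Noise & Moments of $\theta_c$ identified & Worst-case ambiguity & Stability decidable\\
\midrule
Median zero & none & does not shrink & for no $n$\\
Mean zero & $n$ & order $1/n$ & for $n\ge2$\\
Symmetric & $2^n-1$ & order $2^{-n}$ & for $n\ge2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Statistical Implementation}\label{sec:stat}

Now suppose we observe $N$ independent subjects. Take $q(z)=1/(\pi(1+z^2))$, fix $\sigma>0$, and add one condition.

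\begin{as}[light tails]\label{as:tails}
$\E\exp(|\varepsilon_t|/\sigma)\le3$ for every $t$.
\end{as}

\subsection{Estimating Moments}

The limit in Lemma \ref{lm:half} can now be replaced by an exact formula. Define $P_0=1$ and, for $l\ge0$,
\begin{equation}\label{eq:P}
P_{2l+1}(x,y)=\frac{\int_0^y\big(u(2x-u)\big)^l\,du}{\int_0^1\big(u(2-u)\big)^l\,du},\qquad P_{2l+2}(x,y)=x\,P_{2l+1}(x,y).
\end{equation}
The integrand in the numerator is symmetric about $u=x$. Hence $P_j(x,x+\varepsilon)-x^j$ is odd in $\varepsilon$, while $P_j$ has degree only $\lfloor j/2\rfloor$ in $x$.

To estimate $\E[\theta_c^{\,j}\theta_v^{\,k}]$, start from this monomial and go through the tasks in order. At a valuation task, replace each power $\theta_v^{\,l}$ by $P_l(\theta_v,y_t)$. At a choice task, replace each $\theta_c^{\,l}$ by $P_l(\theta_c,y_t)$, and then replace each unobserved power $y_t^r$, $r\ge1$, by
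\begin{equation}\label{eq:hat}
\widehat{y_t^r}=\frac{r\,z_t^{r-1}\big(\one\{z_t<y_t\}-\one\{z_t<0\}\big)}{q(z_t)} .
\end{equation}
Call the result $M_{jk}$.

\begin{proposition}\label{prop:unbiased}
Under Assumptions \ref{as:sym}--\ref{as:tails}, if $j<2^{n_c}$ and $k<2^{n_v}$, then $M_{jk}$ is a function of $D_T$ alone and $\E[M_{jk}\mid\theta]=\theta_c^{\,j}\theta_v^{\,k}$. If $d=j+k\ge1$, then $\E M_{jk}^2\le(Cd)^{4d}$, where $C$ depends only on $\sigma$.
\end{proposition}

Sample averages of $M_{jk}$ are thus $\sqrt N$-consistent and asymptotically normal. In particular, $M_{20}-2M_{11}+M_{02}$ has mean $\E[(\theta_c-\theta_v)^2]$. A one-sided $t$-test of this mean is asymptotically valid for every stable population, and its power tends to one for every unstable population.

\subsection{Estimating the Joint Distribution}

\begin{proposition}\label{prop:minimax}
There are constants $c,C,N_0>0$, depending only on $\sigma$, such that if $N\ge N_0$ and $\min(n_c,n_v)\le\sqrt{\log N}$, then
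\[
c\Big(\delta+\frac{\log\log N}{\log N}\Big)\le\inf_{\widehat H}\ \sup\ \E\,W(\widehat H,H)\le C\Big(\delta+\frac{\log\log N}{\log N}\Big).
\]
The supremum is over populations satisfying Assumptions \ref{as:sym}--\ref{as:tails}. The lower bound $c\log\log N/\log N$ holds even if the errors are known to be independent $N(0,\sigma^2/4)$ draws, independent of $\theta$.
\end{proposition}

The estimator fits a distribution to the sample averages of the $M_{jk}$. Recovering a whole distribution is slow, as it always is under normal noise. But once $n_c$ and $n_v$ exceed $\log_2\log N$, not knowing the noise costs only a constant factor in this range of designs. Under mean-zero noise, Example 2 shows that the same accuracy requires at least of order $\log N/\log\log N$ tasks.

\section{Discussion}\label{sec:disc}

Symmetric noise places only weak restrictions on one choice and one valuation. With a few repetitions, the same assumption decides whether preferences are stable and nearly determines how they differ across procedures. No model of heterogeneity is needed, and noise need not be independent of preferences.

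Three lessons for experimental design follow. First, each procedure should be used at least twice per subject, since no amount of repetition of one makes up for a single use of the other. Second, offers should be randomized over a wide range. Price lists can be randomized too: if the rows cover the range of responses and are shifted by a uniform random offset, the midpoint of the switching interval equals $y_t$ plus an independent symmetric error. Third, a third repetition lets one check symmetry without assuming stability. For three valuations whose errors have conditional mean zero and finite third moments,
\[
\E[\,y_1^3-3y_1^2y_2+2y_1y_2y_3\,]=\E[\varepsilon_1^3].
\]

The results have limits. The linked data analyzed by OSSW pair each valuation with one choice at one of a few offers, so our methods call for new experiments, and we report no estimates. Our bounds are worst-case, and particular data may reveal more. Assumption \ref{as:sym} also excludes errors that are pulled toward earlier answers. Any such pull would have to be limited by design, for example by separating the repetitions.

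Finally, nothing in the argument requires the two procedures to be choices and valuations. The same results apply to two frames, two payment mechanisms, or the two halves of a common ratio problem.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Delaigle, A., and A. Meister (2008). Density estimation with heteroscedastic error. \emph{Bernoulli} 14, 562--579.

Echenique, F., and G. Tserenjigmid (2026). Robust testing of the Allais paradox by paired choices vs.\ paired valuations. arXiv:2604.06050.

Gardner, R. J. (2006). \emph{Geometric Tomography}, 2nd ed. Cambridge University Press.

Gillen, B., E. Snowberg, and L. Yariv (2019). Experimenting with measurement error: Techniques with applications to the Caltech Cohort Study. \emph{Journal of Political Economy} 127, 1826--1863.

Grether, D. M., and C. R. Plott (1979). Economic theory of choice and the preference reversal phenomenon. \emph{American Economic Review} 69, 623--638.

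Hu, Y., and S. M. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} 76, 195--216.

Kong, W., and G. Valiant (2017). Spectrum estimation from samples. \emph{Annals of Statistics} 45, 2218--2247.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific Journal of Mathematics} 20, 69--76.

Lewbel, A. (1997). Semiparametric estimation of location and other discrete choice moments. \emph{Econometric Theory} 13, 32--51.

Lewbel, A., D. McFadden, and O. Linton (2011). Estimating features of a distribution from binomial data. \emph{Journal of Econometrics} 162, 170--188.

Lichtenstein, S., and P. Slovic (1971). Reversals of preference between bids and choices in gambling decisions. \emph{Journal of Experimental Psychology} 89, 46--55.

Liu, Y. (2026). Replication counts for estimating a distribution of means. arXiv:2612.50815.

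Loomes, G., and G. Pogrebna (2017). Do preference reversals disappear when we allow for probabilistic choice? \emph{Management Science} 63, 166--184.

McGranaghan, C., K. Nielsen, T. O'Donoghue, J. Somerville, and C. D. Sprenger (2024). Distinguishing common ratio preferences from common ratio effects using paired valuation tasks. \emph{American Economic Review} 114, 307--347.

Montgomery, H. L. (1994). \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}. American Mathematical Society.

O'Donoghue, T., C. Sprenger, P. H. Sung, and B. Wincelberg (2026). Measuring economic preferences in the presence of noise: The connections between choices and valuations. arXiv:2609.12291.

Tian, K., W. Kong, and G. Valiant (2017). Learning populations of parameters. \emph{Advances in Neural Information Processing Systems} 30.

Vinayak, R. K., W. Kong, G. Valiant, and S. Kakade (2019). Maximum likelihood estimation for learning populations of parameters. \emph{Proceedings of Machine Learning Research} 97, 6448--6457.

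Wu, Y., and P. Yang (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics} 48, 1981--2007.
\par}

\appendix
\section{Proofs}\label{ap:proofs}

\subsection{Proof of Lemma \ref{lm:half}}

Let $f_\omega$ solve the differential equation $(d^2/dx^2+\omega^2)^mf_\omega=0$, with the same derivatives of orders $0,\dots,2m-1$ at zero as $f$. At $\omega=0$ the solution is $f$ itself. Solutions of linear differential equations depend continuously on their coefficients, so $f_\omega\to f$ uniformly on $[0,1]$.

For $\omega>0$ there are constants $A_{\omega,j}$ and $B_{\omega,j}$ such that
\[
f_\omega(x)=\sum_{j<m}x^ja_{\omega,j}(x),\qquad a_{\omega,j}(y)=A_{\omega,j}\cos\omega y+B_{\omega,j}\sin\omega y .
\]
Symmetry gives $\E[\sin\omega\varepsilon\mid\mathcal G]=0$. By the addition formulas,
\[
\E[a_{\omega,j}(x+\varepsilon)\mid\mathcal G]=a_{\omega,j}(x)\,\E[\cos\omega\varepsilon\mid\mathcal G].
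\]
The conditional expectation in the lemma therefore equals $f_\omega(x)\,\E[\cos\omega\varepsilon\mid\mathcal G]$. This tends to $f(x)$ in $L^1$, because $\E[1-\cos\omega\varepsilon]\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}(1)}

Let $\E$ and $\E'$ denote expectations in two observationally equivalent populations. Let $r_c(t)$ and $r_v(t)$ be the numbers of choice and valuation tasks that come after task $t$. Let $\cP_t$ be the span of the monomials $\theta_c^{\,j}\theta_v^{\,k}$ with $j<2^{r_c(t)}$ and $k<2^{r_v(t)}$. We prove by backward induction on $t$ that
\begin{equation}\label{eq:ind}
\E[\Gamma(D_t)f(\theta)]=\E'[\Gamma(D_t)f(\theta)]\quad\text{for all bounded measurable $\Gamma$ and all }f\in\cP_t .
\end{equation}
For $t=T$, the space $\cP_T$ consists of constants, and \eqref{eq:ind} is observational equivalence. For $t=0$, it is the desired conclusion.

Assume \eqref{eq:ind} at some $t\ge1$, and fix a bounded $\Gamma=\Gamma(D_{t-1})$. We first show that
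\begin{equation}\label{eq:latent}
\E[\Gamma f(\theta)a(y_t)]=\E'[\Gamma f(\theta)a(y_t)]\quad\text{for all bounded measurable $a$ and all }f\in\cP_t .
\end{equation}
If task $t$ is a valuation, $y_t$ is observed and this is a case of \eqref{eq:ind}. If it is a choice, then for any bounded $\psi$ the variable $\Gamma\psi(z_t)\one\{y_t\le z_t\}$ is a bounded function of $D_t$. By Assumption \ref{as:offers},
\[
\E[\Gamma\psi(z_t)\one\{y_t\le z_t\}f(\theta)]=\int\psi(z)\,q(z)\,\E[\Gamma f(\theta)\one\{y_t\le z\}]\,dz,
\]
and likewise for $\E'$. Since $q>0$, the function $z\mapsto\E[\Gamma f(\theta)\one\{y_t\le z\}]$ agrees with its counterpart almost everywhere, and hence everywhere by right continuity. These are distribution functions of finite signed measures, so the measures agree. This proves \eqref{eq:latent}.

Now suppose task $t$ is a choice. For a valuation, exchange $c$ and $v$ in what follows. Put $m=2^{r_c(t)}$. The space $\cP_{t-1}$ is spanned by $\theta_c^{\,l}\theta_v^{\,k}$ with $l<2m$ and $k<2^{r_v(t)}$. Apply Lemma \ref{lm:half} to the polynomial $x^l$, with $x=\theta_c$ and $\mathcal G=\cF_{t-1}$. Since $\Gamma\theta_v^{\,k}$ is bounded and $\cF_{t-1}$-measurable,
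\[
\E[\Gamma\theta_c^{\,l}\theta_v^{\,k}]=\lim_{\omega\to0}\sum_{j<m}\E[\Gamma\theta_c^{\,j}\theta_v^{\,k}a_{\omega,j}(y_t)].
\]
The same formula holds for $\E'$ with the same functions $a_{\omega,j}$. The right sides agree by \eqref{eq:latent}, which gives \eqref{eq:ind} at $t-1$. \qed

\subsection{Proof of Theorem \ref{thm:main}(2) and (3)}

Let $h,h'\ge\kappa>0$ be the two densities, and put $\rho=h-h'$. We construct a signed measure on preferences and errors that has $\theta$-marginal $\rho$ and induces the zero measure on responses. We then write it as a difference of two populations.

\medskip\noindent\emph{Step 1: Splitting $\rho$.}
Let $\Pi$ be the orthogonal projection of $L^2[0,1]$ onto polynomials of degree less than $2^{n_c}$, acting in the variable $\theta_c$. Put $\rho_c=\rho-\Pi\rho$ and $\rho_v=\Pi\rho$. Both functions are bounded. For each $\theta_v$, the function $\rho_c(\cdot,\theta_v)$ is orthogonal to polynomials of degree less than $2^{n_c}$. Because $\rho$ is orthogonal to $\cP$, for each $\theta_c$ the function $\rho_v(\theta_c,\cdot)$ is orthogonal to polynomials of degree less than $2^{n_v}$.

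\medskip\noindent\emph{Step 2: A perturbation that leaves responses unchanged.}
Write $n=n_c$ and $K=2^n$. On $[0,1]^2$ let $u_0=\rho_c$ and
\[
u_r(\theta)=\int_0^{\theta_c}\frac{(\theta_c-x)^{r-1}}{(r-1)!}\,\rho_c(x,\theta_v)\,dx,\qquad 1\le r\le K .
\]
These functions are bounded. For $r\ge1$, $u_r$ vanishes at $\theta_c=0$, and by Step 1 also at $\theta_c=1$. Let $\hat u_r=\int_0^1e^{i\omega\theta_c}u_r\,d\theta_c$. Integration by parts gives $\hat u_r=(-i\omega)^{K-r}\hat u_K$.

Define polynomials $e_r$ on $\mathbb R^n$ by
\[
\prod_{s\in\{-1,1\}^n}(w-s\cdot\xi)=\sum_{r=0}^Kw^{K-r}e_r(\xi).
\]
Then $e_0=1$, and $e_r$ is homogeneous of degree $r$, invariant under permutations, and even in each coordinate. Let $g$ be the standard logistic density and $g_\lambda(x)=g(x/\lambda)/\lambda$. With $\varepsilon\in\mathbb R^n$ denoting the choice errors, set
\[
\Delta_c(\theta,\varepsilon)=\sum_{r=0}^Ku_r(\theta)\;e_r(\nabla_\varepsilon)\,g_\lambda^{\otimes n}(\varepsilon).
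\]
For fixed $\theta_v$, the Fourier transform of $\Delta_c$ in $(\theta_c,\varepsilon)$ at $(\omega,\xi)$ is
\[
\hat u_K\,\prod_t\hat g_\lambda(\xi_t)\prod_s(-i\omega+i\,s\cdot\xi).
\]
This vanishes when $\omega=\sum_t\xi_t$, because of the factor with $s=(1,\dots,1)$. Hence the image of $\Delta_c$ under $(\theta_c,\varepsilon)\mapsto(\theta_c+\varepsilon_t)_{t\le n}$ is zero for each $\theta_v$. If we append independent valuation errors with density $g_\lambda$, the induced measure on all $T$ responses is still zero.

\medskip\noindent\emph{Step 3: Expressing the perturbation through subjects with independent errors.}
Let $V$ be the span of $g,g'',\dots,g^{(K)}$. With $w=\tanh(x/2)$ we have $g'=-wg$ and $w'=(1-w^2)/2$. So every $F\in V$ is even and equals $g$ times a polynomial in $w$ of degree at most $K$.

Consider $F=g\,(1+p(w))\in V$ with $\int F=1$. If the coefficients of $p$ are small, $F$ is a density within a factor $1\pm\eta$ of $g$. It is also strictly log-concave, since $(\log g)''=-(1-w^2)/2$, while $(\log(1+p(w)))''$ is $1-w^2$ times a uniformly small function. Call such an $F$ admissible.

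The products $F^{\otimes n}$ with $F$ admissible span the symmetric tensors in $V^{\otimes n}$. Indeed, a linear functional that annihilates them defines a homogeneous polynomial $F\mapsto\ell(F^{\otimes n})$ on $V$ that vanishes on an open cone. This polynomial is then zero, and by polarization $\ell$ vanishes on all symmetric tensors.

Each $e_r(\nabla)g^{\otimes n}$ is a symmetric tensor in $V^{\otimes n}$. So there are finitely many admissible $F_j$ and constants $b_{rj}$ with
\[
e_r(\nabla)g^{\otimes n}=\sum_jb_{rj}F_j^{\otimes n}\qquad(1\le r\le K).
\]
Integrating gives $\sum_jb_{rj}=0$. Let $F_{j,\lambda}$ be $F_j$ rescaled by $\lambda$. By homogeneity of $e_r$,
\[
\Delta_c=\rho_c\,g_\lambda^{\otimes n}+\sum_j\beta_j(\theta)F_{j,\lambda}^{\otimes n},\qquad \beta_j=\sum_{r\ge1}\lambda^{-r}b_{rj}u_r .
\]
Here $\sum_j\beta_j=0$, and each $\beta_j\to0$ uniformly as $\lambda\to\infty$.

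\medskip\noindent\emph{Step 4: The two populations.}
Repeat Steps 2 and 3 for $\rho_v$ with the procedures exchanged, and add the two perturbations. The sum has the form
\[
\Delta=\rho(\theta)\,G_0+\sum_{j=1}^J\beta_j(\theta)\,G_j .
\]
Here $G_0=g_\lambda^{\otimes T}$. Each $G_j$ is the joint density of independent errors with one rescaled admissible density for choices and one for valuations. The measure $\Delta$ induces zero on responses, $\sum_j\beta_j=0$, and for large $\lambda$ we have $|\beta_j|\le\kappa/(2J)$. Define two joint densities of preferences and errors:
\[
\Big(h-\frac\kappa2\Big)G_0+\sum_{j=1}^J\frac{\kappa}{2J}\,G_j
\qquad\text{and}\qquad
\Big(h'-\frac\kappa2\Big)G_0+\sum_{j=1}^J\Big(\frac{\kappa}{2J}-\beta_j\Big)G_j .
\]
All coefficients are nonnegative, and the $\theta$-marginals are $h$ and $h'$. With independent offers, both are populations of the kind described in part (3). Their difference is $\Delta$, so they generate the same distribution of $(y_1,\dots,y_T)$ and hence of $D_T$. \qed

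\subsection{Proof of Proposition \ref{prop:stable}}

If $n_c,n_v\ge2$, then $(\theta_c-\theta_v)^2\in\cP$, and its mean is zero exactly when the population is stable. Theorem \ref{thm:main}(1) gives the first claim.

Suppose $n_c=1$; the case $n_v=1$ is symmetric. Let all valuations equal $\theta_v=\frac12$. In one population, $\theta_c=\frac12$ and the choice error is $\pm\frac14$ with equal probability. In the other, $\theta_c=\frac12\pm\frac14$ with equal probability and there is no error. The responses have the same distribution. \qed

\subsection{Proof of Proposition \ref{prop:bounds}}

Write $x(\phi)=(1-\cos\phi)/2$. Even trigonometric polynomials in $\phi$ of degree less than $K$ are exactly the polynomials in $x(\phi)$ of degree less than $K$. We use the following form of Jackson's theorem.

\begin{lemma}\label{lm:jackson}
Let $f$ be $1$-Lipschitz on $[0,1]^2$ for the $\ell_1$ distance, and let $K_c,K_v\ge1$ be integers. There is a polynomial $P$ of degree less than $K_c$ in $\theta_c$ and less than $K_v$ in $\theta_v$ such that $\|P\|_\infty\le\|f\|_\infty$ and $\|f-P\|_\infty\le\frac\pi2(1/K_c+1/K_v)$.
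\end{lemma}

\begin{proof}
Let $\tau$ have the Fej\'er--Korovkin density on the circle, proportional to $\big|\sum_{j=1}^K\sin\frac{j\pi}{K+1}\,e^{ij\tau}\big|^2$. This density is an even trigonometric polynomial of degree $K-1$, and $\E\cos\tau=\cos\frac{\pi}{K+1}$. Hence
\[
\E|x(\phi+\tau)-x(\phi)|\le\E|\sin(\tau/2)|\le\Big(\frac{1-\E\cos\tau}{2}\Big)^{1/2}\le\frac{\pi}{2K}.
\]
Take independent $\tau_c$ and $\tau_v$ with $K=K_c$ and $K=K_v$, and define $P(x(\phi_c),x(\phi_v))=\E f(x(\phi_c+\tau_c),x(\phi_v+\tau_v))$.
\end{proof}

\noindent\emph{Part (1).}
By Theorem \ref{thm:main}(1), $\int f\,d(H-H')=\int(f-P)\,d(H-H')$ for every $P\in\cP$. This gives the upper bound.

For the lower bound, duality between $L^1$ and $L^\infty$ gives
\[
\min_{P\in\cP}\|f-P\|_\infty=\sup\Big\{\int f\rho:\ \|\rho\|_1=1,\ \rho\perp\cP\Big\}.
\]
The supremum is unchanged if $\rho$ is required to be bounded: truncate $\rho$, subtract its projection on $\cP$, and renormalize. For bounded $\rho$ and $0<\eta<1$, the densities $2(1-\eta)\rho^++\eta$ and $2(1-\eta)\rho^-+\eta$ satisfy the conditions of Theorem \ref{thm:main}(2). Their integrals of $f$ differ by $2(1-\eta)\int f\rho$. Let $\eta\to0$.

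\medskip\noindent\emph{Part (2).}
The upper bound follows from Kantorovich duality, part (1), and Lemma \ref{lm:jackson} with $K_c=2^{n_c}$ and $K_v=2^{n_v}$. The lower bound is Example 1.

\medskip\noindent\emph{Part (3), upper bound.}
We use Selberg's polynomials (Montgomery, 1994, Chapter 1). For any arc and any $K\ge2$, there are trigonometric polynomials of degree at most $K-1$ that lie below and above the indicator of the arc, and whose difference has mean $2/K$ on the circle.

Apply this to the arc $\{x(\phi)\le z\}$ and take even parts. We obtain polynomials $L\le\one\{x\le z\}\le U$ on $[0,1]$ of degree less than $K$. Since $dx=\frac12\sin\phi\,d\phi$, we have $\int_0^1(U-L)\,dx\le\pi/K$. By the Fej\'er--Riesz theorem, a nonnegative trigonometric polynomial of degree $K-1$ is at most $K$ times its mean. So $U-L\le2$ and $0\le U\le3$. The pair $(1-U,1-L)$ has the same properties for $\one\{x>z\}$.

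Let $(L_c,U_c)$ be such a pair for $I_c=\one\{\theta_c\le z\}$ with $K=2^{n_c}$, and $(L_v,U_v)$ such a pair for $I_v=\one\{\theta_v>z\}$ with $K=2^{n_v}$. Then
\[
U_cU_v-S\le I_cI_v\le U_cU_v,\qquad\text{where } S=(U_c-L_c)U_v+U_c(U_v-L_v).
\]
Both bounds belong to $\cP$. By Theorem \ref{thm:main}(1), $R_z(H)$ and $R_z(H')$ lie in a common interval of length $\int S\,dH\le3\pi B\delta$.

\medskip\noindent\emph{Part (3), lower bound.}
Suppose $n_c\le n_v$; the other case is symmetric. Put $K=2^{n_c}$ and $M=K+2$, and define $r(x(\phi))=\operatorname{sign}\sin M\phi$ for $0<\phi<\pi$. The sine series of this function contains only multiples of $M$. A polynomial in $x(\phi)$ of degree less than $K$, multiplied by $\sin\phi$, is a combination of $\sin l\phi$ with $l\le K$. So $r$ is orthogonal on $[0,1]$ to all such polynomials. Summing over the intervals on which $r$ is constant,
\[
\Big|\int_0^{1/2}r\,dx\Big|=\Big|\sum_{j<M/2}(-1)^j\sin\frac{(2j+1)\pi}{2M}\,\sin\frac{\pi}{2M}\Big|=\frac12\tan\frac{\pi}{2M}\ge\frac1{3K}.
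\]
Let $\ell=\min(z,1-z)$. Transfer $r$ affinely to $[z-\ell,z+\ell]$ and extend it by zero. The densities $1\pm\frac12r(\theta_c)$ satisfy the conditions of Theorem \ref{thm:main}(2). Their values of $R_z$ differ by at least $(1-z)\,2\ell/(3K)\ge\ell^2\delta/3$. \qed

\subsection{Proof of Proposition \ref{prop:unbiased}}

Each task replaces the degree $l$ of the relevant coordinate of $\theta$ by at most $\lfloor l/2\rfloor$. As $j<2^{n_c}$ and $k<2^{n_v}$, no power of $\theta$ remains at the end. The expressions in \eqref{eq:hat} are observable, so $M_{jk}$ is a function of $D_T$.

We next bound its size. The polynomial $P_l$ is homogeneous of degree $l$. In \eqref{eq:P}, the absolute coefficients of the numerator sum to at most $3^l/(l+1)$, and the denominator is $\int_0^1(1-u^2)^l\,du\ge1/(l+1)$. So the absolute coefficients of $P_l$ sum to at most $3^{l/2}$. Before the substitution \eqref{eq:hat}, $M_{jk}$ is therefore homogeneous of degree $d$ in the $y_t$, and its absolute coefficients sum to at most $3^{(d+d/2+\cdots)/2}=3^d$. It involves at most $d$ tasks.

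Let $Y$ be the maximum of $1$ and of $|y_t|$ over these tasks. The expression \eqref{eq:hat} vanishes unless $|z_t|\le|y_t|$, so
\[
|\widehat{y_t^r}|\le2\pi r\,Y^{r+1}\le(7Y^2)^r .
\]
Thus $|M_{jk}|\le(21Y^2)^d$, and the same bound holds at every intermediate stage. Assumption \ref{as:tails} gives $\E(1+|\varepsilon_t|)^r\le3e^{1/\sigma}(\sigma r)^r$. Taking $r=4d$ and summing over at most $d$ tasks yields $\E M_{jk}^2\le(Cd)^{4d}$.

Finally, let $U_t$ be the expression obtained after $t$ tasks, so that $U_0=\theta_c^{\,j}\theta_v^{\,k}$ and $U_T=M_{jk}$. Integrating \eqref{eq:hat} over $z_t$ gives $\E[\widehat{y_t^r}\mid\cF_{t-1},y_t]=y_t^r$. Since $P_l(x,x+\varepsilon)-x^l$ is odd in $\varepsilon$, Assumption \ref{as:sym} then gives $\E[U_t\mid\cF_{t-1}]=U_{t-1}$. Hence $\E[U_T\mid\theta]=U_0$. \qed

\subsection{Proof of Proposition \ref{prop:minimax}}

\noindent\emph{Upper bound.}
Let $K=\lfloor\log N/(40\log\log N)\rfloor$, $K_c=\min(K,2^{n_c})$, and $K_v=\min(K,2^{n_v})$. For $j<K_c$ and $k<K_v$, estimate $\E[\theta_c^{\,j}\theta_v^{\,k}]$ by the sample mean of $M_{jk}$, and let $e$ be the largest absolute error. For large $N$, Proposition \ref{prop:unbiased} gives $\E M_{jk}^2\le(2CK)^{8K}\le N^{1/5}$. Hence $\E e\le K^2N^{-2/5}$.

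Enumerate a countable weakly dense set of distributions on $[0,1]^2$. Let $\widehat H$ be the first whose largest discrepancy from the estimated moments is within $1/N$ of the infimum. These moments of $\widehat H$ and $H$ then differ by at most $2e+1/N$.

Let $f$ be $1$-Lipschitz with $f(0)=0$, and take $P$ from Lemma \ref{lm:jackson}. Since $\|P\|_\infty\le2$, its coefficients in the basis of products of Chebyshev polynomials $T_j(2\theta_c-1)T_k(2\theta_v-1)$ are at most $8$ in absolute value. The absolute monomial coefficients of $T_j(2x-1)$ sum to $T_j(3)\le6^j$. Those of $P$ therefore sum to at most $8\cdot36^K$. By Kantorovich duality,
\[
W(\widehat H,H)\le\pi\Big(\frac1{K_c}+\frac1{K_v}\Big)+8\cdot36^K\Big(2e+\frac1N\Big).
\]
Since $36^K=N^{o(1)}$, taking expectations gives the upper bound.

\medskip\noindent\emph{Lower bound.}
Suppose two populations generate samples whose distributions are at total variation distance $v$. By the triangle inequality, any estimator has risk at least $\frac12(1-v)W(H,H')$ in one of them.

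First multiply the preferences and errors of Example 1 by $\min(1,\sigma)$. Assumption \ref{as:tails} holds and $v=0$, so the risk is at least $\frac12\min(1,\sigma)\,\delta$.

Next suppose without loss of generality that $n_c\le\sqrt{\log N}$. Let $\theta_v=0$, and let all errors be independent $N(0,\sigma^2/4)$ draws, which satisfy Assumption \ref{as:tails}. Put $K=\lceil5\log N/\log\log N\rceil$. Let $K\theta_c$ be binomial with parameters $(K,\frac12)$, conditioned to be even under $H$ and odd under $H'$. Then $W(H,H')\ge1/K$. The moments of order below $K$ agree, because the $K$th finite difference of a polynomial of lower degree is zero.

Even if the $y_t$ in the choice tasks were observed, their average would be sufficient for $\theta_c$. It is distributed as $N(\theta_c,s^2)$ with $s^2=\sigma^2/(4n_c)$. Its likelihood ratio against $N(0,s^2)$ has the Hermite expansion $\sum_j(\theta_c/s)^j\mathrm{He}_j(x/s)/j!$. Moments of $H$ and $H'$ differ by at most one. By orthogonality and the Cauchy--Schwarz inequality, the total variation distance for one subject is therefore at most
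\[
\Big(\sum_{j\ge K}\frac{s^{-2j}}{j!}\Big)^{1/2}\le N^{-5/4+o(1)},
\]
where we used $s^{-2}\le4\sqrt{\log N}/\sigma^2$ and $j!\ge(j/\mathrm e)^j$. For $N$ subjects, $v\le N^{-1/4+o(1)}$. The risk is thus at least $1/(4K)$ for large $N$. Averaging the two lower bounds completes the proof. \qed

\end{document}
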